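# Quantum corrections to the energy of heavy unitary Bose polarons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a static impurity that interacts with a dilute repulsive Bose gas through a potential of infinite scattering length. At low density we compute its energy two orders beyond Gross-Pitaevskii theory, for any ratio between the range of the impurity potential and the boson-boson scattering length. The potentials enter through a single three-body length. The one-loop correction is found in closed form across the resonance, and the two-loop correction is fixed by one universal number. We also give the first quantum correction for potentials wider than the healing length, which has the opposite sign.

## I. Introduction

An impurity in a Bose-Einstein condensate is a simple setting for strong coupling between one particle and a quantum medium [1,2]. The case of infinite impurity-boson scattering length (unitarity) is of special interest, since the polaron energy is then limited only by the repulsion among the bosons. The condensate is strongly deformed, and perturbation theory around the uniform gas [3] does not apply.

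The Gross-Pitaevskii equation (GPe) takes this deformation into account [4]. For a heavy impurity, Massignan, Yegovtsev and Gurarie solved it analytically at low density [5,6]. They found $E\propto-n_0^{2/3}(R/a_b)^{1/3}$, where $n_0$ is the density, $a_b$ the boson-boson scattering length and $R$ a range of the impurity potential. Yegovtsev, Astrakharchik, Massignan and Gurarie then added the solution for potentials wider than the healing length [7]. They also reported close agreement between the GPe and Diffusion Monte Carlo (DMC) energies, even for $a_b\approx R$.

Levinsen *et al.* [8] reached a different conclusion. They argued that a classical field is adequate only for $a_b\ll R$ (see also Ref. [9]), and fitted their own DMC data with $E\propto n_0^{2/3}\ln(n_0^{1/3}a_b)$. Variational methods [10,11] include some of the missing correlations, but without a small parameter. To our knowledge, the corrections to the GP energy at unitarity have not been calculated.

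Here we calculate the first two of them. We build on the result of Shi *et al.* [12] that the repulsion between two bosons near a resonant static impurity weakens logarithmically at low energy. Raviv-Moshe and Zhong [13] describe the same effect, for fermions, as a marginal interaction localized on the impurity. We use this small coupling to organize a loop expansion around the deformed condensate, as is done for the two-dimensional Bose gas [14]. The main result is Eq. (9), whose tree level is the formula of Refs. [5–7]. It is a controlled asymptotic expansion in the usual sense of many-body theory: the remainders are estimated by power counting and are not rigorously bounded.

The plan of the paper is the following. Section II reduces the microscopic problem to one resonant channel and defines the three-body length. Section III states and derives the results. Section IV treats a family of potentials for which all constants are explicit, and discusses the Monte Carlo studies. Section V contains the conclusions. The Appendices cover the three-body problem and the two-loop integral.

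## II. Problem set up

We use the Hamiltonian of Ref. [7], with the impurity at the origin and $\hbar=1$:
$$
H=\sum_i\Big[-\frac{\Delta_i}{2m}+U({\bf x}_i)\Big]+\sum_{i<j}V_{bb}({\bf x}_i-{\bf x}_j).\tag{1}
$$
The potentials $U$ and $V_{bb}\ge0$ are radial, have ranges $r_c$ and $r_b$, and decay at least exponentially. The scattering length $a$ of $U$ is at or near its first divergence. We write $r_0$ for the largest of $r_c$, $r_b$ and the modulus of the effective range of $U$.

The polaron energy $E$ is the shift of the ground-state energy at fixed chemical potential $\mu$, and the healing length is $\xi=(8\pi n_0a_b)^{-1/2}$. We set $2m=1$ in derivations and restore $m$ in the results.

At unitarity the equation $(-\Delta+U)w=0$ has a positive solution with $w\to1/(\sqrt{4\pi}\,r)$ at large $r$. It defines $R^{-1}=4\pi\int d^3x\,w^4$. (For nonzero $r_b$, $w^4$ is replaced by $w^2({\bf x})w^2({\bf y})$ averaged with the weight $V_{bb}({\bf x}-{\bf y})$.) The low-density GP energy is [5–7]
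$$
E_{\rm GP}=-\frac{3(\pi n_0)^{2/3}}{2m}\Big(\frac R{a_b}\Big)^{1/3}+\frac{2\sqrt2\,\pi n_0\ell^2}{m\xi}+\dots,\qquad \ell^3=R\xi^2 .\tag{2}
$$
The length $\ell$ is the radius of the strongly deformed region, where the condensate is $\sqrt{n_0}(1+\ell/r)$. At low density $r_0\ll\ell\ll\xi$, and we rely on this separation of scales.

### A. Low-energy Hamiltonian

Write the Bose field as $\sqrt{n_0}+\chi$. The one-body part of $H$ becomes
$$
\int d^3x\,\big[\chi^\dagger(-\Delta+U)\chi+\sqrt{n_0}\,U(\chi+\chi^\dagger)+n_0U\big].\tag{3}
$$
For $kr_0\ll1$, the $s$-wave scattering states normalized to $\delta(k-k')$ are $\sqrt{2/\pi}\,w({\bf x})\cos kr$. Near the impurity, the long-wavelength part of $\chi$ is therefore $wD$, where
$$
D=\sqrt{2/\pi}\int_0^\Lambda dk\,c_k ,
$$
$c_k$ annihilates a boson in the state $k$, and the cutoff $\Lambda$ is a fraction of $1/r_0$. The linear term in Eq. (3) follows from $\int Uw=\int\Delta w=-\sqrt{4\pi}$. Eliminating the modes above $\Lambda$ gives
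$$
H_{\rm eff}=\int dk\,k^2c_k^\dagger c_k-\frac{D^\dagger D}{a}-h(D+D^\dagger)+\frac{g_0}{2}D^{\dagger2}D^2,\qquad h=\sqrt{4\pi n_0}.\tag{4}
$$
We do not assume that $V_{bb}$ is weak. Its short-distance effects, including the blockade discussed in Ref. [8], are contained in $g_0$.

Two kinds of terms are omitted from Eq. (4).

The first kind is localized on the impurity. Since $D$ scales as $k^{1/2}$ and energy as $k^2$, the operator $D^\dagger D$ is relevant and $D^{\dagger2}D^2$ is marginal. The next operators are $D^\dagger\partial_\tau D$ and $D^{\dagger3}D^3$, of dimension three, and their effect is smaller by $r_0/\ell$. The large amplitude of $D$ does not spoil this estimate, because each extra pair of fields requires another collision and hence another power of the coupling. Higher partial waves, and additional factors of $\sqrt{n_0}$ in place of $D$, also cost powers of $r_0/\ell$. No few-body resonance can enhance these terms, because $V_{bb}\ge0$ and $-\Delta+U\geq0$ at unitarity.

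The second kind is the interaction in the bulk. At distances of order $\ell$ its relative size is $\mu\ell^2=\ell^2/\xi^2$, which is at most of order $r_0/\ell$ up to a logarithm. Its one larger effect is to cut off the $1/r$ tail at $r\sim\xi$. We add this in Sec. III D.

### B. Renormalized coupling

In the absence of the source $h$, the propagator of $D$ at unitarity is
$$
G_0(\omega)=\frac2\pi\int_0^\infty\frac{dk}{k^2-i\omega}=\frac1{\sqrt{-i\omega}},\qquad G_0(\tau)=\frac{\Theta(\tau)}{\sqrt{\pi\tau}} .
$$
The scattering amplitude $g$ of two bosons with total energy $-\mathcal E$ is a geometric series:
$$
\frac1g=\frac1{g_0}+\Pi,\qquad \Pi=\int_0^\infty d\tau\,e^{-\mathcal E\tau}G_0(\tau)^2=\int\frac{d\omega}{2\pi}\frac1{|\mathcal E/2-i\omega|}.\tag{5}
$$
With a frequency cutoff $\Omega$ one has $\Pi=\pi^{-1}\ln(4\Omega/\mathcal E)$. The bare coupling and the cutoff thus combine into one length $a_3$:
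$$
\frac1{g}=\frac1\pi\ln\frac{4e^{-2\gamma_E}}{\mathcal Ea_3^2},\tag{6}
$$
where $\gamma_E$ is Euler's constant.

Appendix A shows that the microscopic amplitude has the same form. It also shows that the zero-energy wave function of two bosons and the impurity behaves at large distances as $\ln\big(\sqrt{r_1^2+r_2^2}/a_3\big)/(r_1r_2)$. We call $a_3$ the three-body scattering length.

As a check, take $h=0$ and $a\gg r_0$. First order in $g$ gives the $N$-boson binding energies $a^{-2}[-N+\pi N(N-1)/\ln(a/a_3)]$, in agreement with Ref. [12].

## III. Analytical results beyond the GPe

### A. The unitary polaron at low gas densities

Define $\ell$ and $X$ as the large-$X$ solution of
$$
\ell^3=\frac{X}{8\pi n_0},\qquad X=\frac4\pi\ln\frac{\zeta\ell}{a_3},\tag{7}
$$
where, with $\theta_0=\arctan(1/\sqrt2)$,
$$
\zeta=2e^{-\gamma_E-c_1/2}=0.1317,\qquad c_1=2\pi-1+\ln12-4\sqrt2\,\theta_0=4.2864 .\tag{8}
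$$
The energy at unitarity is
$$
\boxed{\;E=-\frac{3(\pi n_0)^{2/3}}{2m}X^{1/3}\Big[1+\frac{c_2}{X^2}+O(X^{-3})\Big]+\frac{2\sqrt2\,\pi n_0\ell^2}{m\xi}\Big[1-\frac4{3\pi X}+O(X^{-2})\Big]\;}\tag{9}
$$
with $c_2=1.15$, given exactly by Eq. (21). This holds for $X\gg1$ and $r_0\ll\ell\ll\xi$. The omitted power corrections are of relative order $r_0/\ell$, up to logarithms. There is no separate condition on $R/a_b$.

For $a_b\ll r_c\sim R$, Appendix A gives
$$
X=\frac R{a_b}+\frac4\pi\ln\frac{\ell}{r_c}+O(1),\tag{10}
$$
where the last term is independent of the density. Keeping only $R/a_b$ reproduces Eq. (2).

The density dependence can be made explicit by setting $X=4Y/3\pi$. The first term of Eq. (9) becomes
$$
E=-\frac{n_0^{2/3}}{2m}(36\pi Y)^{1/3}\Big[1+\frac{6.4}{Y^2}+\dots\Big],\qquad Y-\ln Y=\ln\frac{3.86\times10^{-5}}{n_0a_3^3}.\tag{11}
$$
The constant under the logarithm shifts $Y$ by about ten, so it cannot be neglected at any realistic density.

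### B. Mean field and one-loop correction

We keep $a$ finite in this subsection. Let $D=d+B$ with $d>0$, and let $\Gamma(d)$ be the effective potential, that is, the sum of one-particle irreducible vacuum diagrams. The energy is $E=\min_d[\Gamma(d)-2hd]$.

At tree level $\Gamma=-d^2/a+gd^4/2$. Setting $d=h\ell$ and $X=2/g$, the minimum is
$$
8\pi n_0\ell^3=X\Big(1+\frac\ell a\Big),\qquad E=-\frac{\pi n_0\ell}{m}\Big(3+\frac\ell a\Big).\tag{12}
$$
For $X=R/a_b$ this is the GP solution [6]. The fluctuations around it are governed by
$$
H_2=\int dk\,k^2c_k^\dagger c_k+\beta B^\dagger B+\frac\kappa2(B^2+B^{\dagger2}),\qquad \kappa=gd^2,\quad\beta=2\kappa-\frac1a .\tag{13}
$$
The inverse propagator of $(B,B^\dagger)$ has determinant $|\sqrt{-i\omega}+\beta|^2-\kappa^2$. For $\kappa=0$ at fixed $\beta>0$ the ground state is the vacuum, with zero energy. The zero-point energy is therefore
$$
V_1^{\rm bare}=\frac1{2\pi}\int_0^\Omega d\omega\,\ln\frac{\omega+\beta\sqrt{2\omega}+\beta^2-\kappa^2}{\omega+\beta\sqrt{2\omega}+\beta^2}.\tag{14}
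$$

In the variable $s=\sqrt\omega$, the numerator and denominator factorize as $(s+z_+)(s+z_-)$. For the numerator $z_\pm=(\beta\pm iq)/\sqrt2$ with $q=\sqrt{\beta^2-2\kappa^2}$, and for the denominator $z_\pm=\beta e^{\pm i\pi/4}$. Each factor is integrated with
$$
\int_0^S2s\ln(1+z/s)\,ds=2zS+z^2\big[\ln(z/S)-\tfrac12\big]+o(1).
$$
The terms linear in $S$ cancel. The remaining $\ln\Omega$ cancels against the term $\kappa^2\Pi/2$ that arises from $g_0=g+g^2\Pi+\dots$ at tree level. We obtain
$$
V_1=\frac1{2\pi}\Big\{\kappa^2\Big[\ln\frac{4(\beta^2-\kappa^2)}{\mathcal E}-1\Big]-2\beta q\arctan\frac q\beta+\frac\pi2\beta^2\Big\}.\tag{15}
$$
This expression is analytic in $q^2$ and also applies for $q^2<0$.

The reference energy $\mathcal E$ is arbitrary, and we choose it so that $V_1$ vanishes at the minimum (12). There $\kappa=(1+x)/\ell$ and $\beta=(2+x)/\ell$, with $x=\ell/a>-1$. The required value is
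$$
\mathcal E_*=\frac{4(3+2x)}{\ell^2}\exp\Big\{\frac{2+x}{2(1+x)^2}\Big[\pi(2+x)-4\sqrt{2-x^2}\arctan\frac{\sqrt{2-x^2}}{2+x}\Big]-1\Big\}.\tag{16}
$$
Equation (12) with $X=2/g(\mathcal E_*)$ thus gives the energy on both sides of the resonance, with relative error $O(X^{-2})$ at fixed $x$. At unitarity $\mathcal E_*=e^{c_1}/\ell^2$, which yields Eqs. (7) and (8).

### C. Two-loop correction

We now set $1/a=0$, so that $\beta=2\kappa$ and
$$
V_1=\frac{\kappa^2t}2,\qquad t=\frac1\pi\Big(\ln\frac{\kappa^2}{\mathcal E}+c_1\Big).
$$
Differentiating $V_1^{\rm bare}=V_1-\kappa^2\Pi/2$ with respect to $\beta$ and $\kappa$, before setting $\beta=2\kappa$, gives
$$
\langle B^\dagger B\rangle=C\kappa,\qquad \langle B^2\rangle=\kappa\Big(t+\frac1\pi-2C-\Pi\Big),\qquad C=1-\frac{3\sqrt2\,\theta_0}{\pi}=0.16881 .\tag{17}
$$

The interaction vertices are $gd(B^{\dagger2}B+B^\dagger B^2)$ and $(g/2)B^{\dagger2}B^2$. At second order the cubic vertex creates and annihilates three quasiparticles. This contributes $-2g\kappa^2\int_0^\infty d\tau\,W(\tau)$, where $\tau$ is in units of $\kappa^{-2}$ and $W$ is derived in Appendix B.

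At short times $W\simeq CG_0(\tau)^2$, so the divergence is again that of $\Pi$. In terms of the finite number
$$
J=\int_0^\infty d\tau\Big[W(\tau)-\frac{Ce^{-\tau}}{\pi\tau}\Big]=-0.0169,\tag{18}
$$
we have $\int d\tau\,W=J+C\Pi-C(t-c_1/\pi)$.

There are four terms of order $g\kappa^2$. In that unit they are
$$
\begin{aligned}
&\tfrac12\Pi^2 &&\text{tree level, from } g_0=g+g^2\Pi+g^3\Pi^2,\\
&\Pi\,(t+1/\pi-\Pi) &&V_1^{\rm bare}\text{ with }\kappa\to\kappa(1+g\Pi),\\
&C^2+\tfrac12(t+1/\pi-2C-\Pi)^2 &&\text{quartic vertex},\\
&-2J-2C\Pi+2C(t-c_1/\pi) &&\text{two cubic vertices}.
\end{aligned}\tag{19}
$$
All dependence on $\Pi$ cancels in their sum, and
$$
\Gamma=\frac{gd^4}2\big[1+gt+g^2A(t)+O(g^3)\big],\qquad
A(t)=\Big(t+\frac1\pi-2C\Big)^2+2C^2+4C\Big(t-\frac{c_1}\pi\Big)-4J .\tag{20}
$$
Using $dg/d\ln\mathcal E=g^2/\pi$ and $dt/d\ln\mathcal E=-1/\pi+2g/\pi^2$, one verifies that $\Gamma$ is independent of $\mathcal E$ to this order.

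Now fix $\mathcal E=\mathcal E_*$, so that $t=0$ at the tree-level minimum $d_0=h\ell$. The tree-level energy is $-3\kappa^2/2g$, and the curvature there is $6\kappa$. Although $V_1$ vanishes at $d_0$, it has slope $2\kappa^2/(\pi d_0)$. This moves the minimum to
$$
\langle D\rangle=d_0\Big(1-\frac g{3\pi}\Big)
$$
and lowers the energy by $g\kappa^2/3\pi^2$. Adding the two-loop term $g\kappa^2A(0)/2$ and using $g=2/X$, we find
$$
c_2=\frac8{9\pi^2}-\frac43\Big[\Big(\frac1\pi-2C\Big)^2+2C^2-\frac{4Cc_1}\pi-4J\Big]=1.15 .\tag{21}
$$

Higher orders need no new input. A diagram with $2j$ external legs has overall degree of divergence $2-j$ in momentum. The one-particle self-energy vanishes in vacuum, so the only divergent subdiagrams are those summed in Eq. (5). There are no infrared divergences, since the determinant equals $3\kappa^2$ at $\omega=0$. Hence the $L$-loop term of $\Gamma$ is $g^{L-1}\kappa^2$ times a polynomial in $t$ with universal coefficients. This gives the $O(X^{-3})$ remainder in Eq. (9).

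The same averages determine Tan's contact [15], $\mathcal C=4\pi\langle D^\dagger D\rangle$, and the number of bosons in the cloud, $N=-\partial E/\partial\mu=h\langle D\rangle/\mu$. To leading order in $\ell/\xi$,
$$
\mathcal C=\frac{16m^2E^2}{9n_0}\Big[1+\frac{2C-4/(3\pi)}{X}+\dots\Big],\qquad N=\frac{\ell}{2a_b}\Big[1-\frac2{3\pi X}+\dots\Big].\tag{22}
$$
Since $X\simeq8m^3|E|^3/(27\pi^2n_0^2)$, the first relation can be tested without knowing $a_3$.

### D. Finite healing length and finite box

For $r\gg\ell$ the deformation is small and obeys the linearized GPe, whose solution is $\chi=d\,e^{-Kr}/(\sqrt{4\pi}\,r)$ with $K=\sqrt2/\xi$. The energy of this tail is $\int_0^\infty dr\,(u'^2+K^2u^2)$ with $u=de^{-Kr}$. It adds $Kd^2$ to $\Gamma$.

The loops are dominated by frequencies of order $\ell^{-2}\gg\mu$ and change only at order $\mu$. To first order in $K$, the energy therefore shifts by $K\langle D\rangle^2$. This is the second term of Eq. (9).

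The same argument applies to $N_b$ bosons in a periodic box of side $\ell\ll L\ll\xi$. The tail is then the periodic Coulomb potential, which behaves as $1/r-2.837/L$ near the origin [16], so $K=2.837/L$. To leading order,
$$
\frac{E_L-E}{|E|}=\frac23K\ell=0.65\Big(\frac X{N_b}\Big)^{1/3}.\tag{23}
$$

### E. Local density approximation

For $\epsilon=r_c/\xi\gg1$ the quantum correction follows directly from the work of Braaten and Nieto [17]. Their Eq. (2), valid to one loop and to second order in gradients, is the stationarity condition for the energy density
$$
\frac{2\pi a_b\rho^2}{m}\Big(1+\frac{128}{15}\eta\Big)+\frac{(\nabla\sqrt\rho)^2}{2m}\Big(1-\frac{34}9\eta\Big)+(U-\mu)\rho,\qquad \eta=\sqrt{\rho a_b^3/\pi}.\tag{24}
$$
For smooth $U$ we expand in $U/\mu$. With primes denoting derivatives of the uniform density with respect to $\mu$,
$$
E=\int d^3x\Big[n_0U-\frac{n_0'}2U^2+\frac{n_0''}6U^3+\frac{n_0'^2}{8mn_0}\Big(1-\frac{34}9\eta\Big)(\nabla U)^2\Big].
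$$
Here $\eta$ is evaluated at $n_0$, $n_0'=(1-16\eta)/\lambda$, $n_0''=-8\eta/(\lambda\mu)$ and $\lambda=4\pi a_b/m$. In the variables ${\bf y}={\bf x}/r_c$ and $\mathcal U=2mr_c^2U$ of Ref. [7],
$$
E=\frac{n_0r_c}{2m}\int d^3y\Big[\mathcal U-(1-16\eta)\frac{\mathcal U^2}{2\epsilon^2}-\frac{4\eta\,\mathcal U^3}{3\epsilon^4}+\Big(1-\frac{322}9\eta\Big)\frac{(\nabla\mathcal U)^2}{4\epsilon^4}+\dots\Big].\tag{25}
$$
Setting $\eta=0$ returns the large-range formula of Ref. [7].

Equations (10) and (25) give the error of the GPe at both ends of the density range. For the Pöschl-Teller potential $\mathcal U=-2/\cosh^2y$ and $a_b\ll r_c$, the leading term is
$$
\frac{E-E_{\rm GP}}{|E_{\rm GP}|}\simeq
\begin{cases}
-\dfrac{8a_b}{9\pi R}\ln\dfrac1\epsilon, & \epsilon\ll1,\\[2mm]
+0.47\,\dfrac{a_b}{r_c\,\epsilon}, & \epsilon\gg1,
\end{cases}
$$
as long as it is small. The first quantum correction therefore changes sign at an intermediate density.

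## IV. An explicit example and comparison with earlier results

The length $a_3$ can be found analytically when $U$ is a well enclosed by a high barrier. The phase shift at unitarity is then $k\cot\delta=-R_*k^2$, with $R_*\gg r_c$. For $a_b\ll r_c$ only collisions inside the well matter, and $g_0=2a_b/R$. The ratio $R/a_b$ can take any value, because $R\ll r_c$ for such potentials. The two-channel model of Ref. [12] corresponds to $g_0\to\infty$, that is, to $R/a_b=0$.

The weight of the state $k$ inside the well is proportional to $\sin^2\delta=(1+k^2R_*^2)^{-1}$. This fixes the cutoff and replaces $G_0^{-1}$ by $\sqrt{-i\omega}-i\omega R_*$. We use
$$
\int_{s_0}^\infty\frac{ds}{s\,(1+\sqrt2s+s^2)}=-\ln s_0-\frac\pi4+o(1)\qquad(s_0\to0)
$$
to obtain $\Pi=\pi^{-1}[\ln(4/\mathcal ER_*^2)-\pi/2]$ for $\mathcal ER_*^2\ll1$. It follows that
$$
a_3=R_*\exp\Big(\frac\pi4-\gamma_E-\frac{\pi R}{4a_b}\Big),\qquad X=\frac R{a_b}+\frac4\pi\ln\frac{0.1069\,\ell}{R_*}.\tag{26}
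$$

Table I evaluates the first term of Eq. (9) for this family. At $R/a_b=10$ the quantum corrections lower the energy by 17–24%, while the two-loop term is below 0.5%.

**Table I.** Values of $|E|$ in units of $n_0^{2/3}/m$, from Eqs. (2), (9) and (26), without the term in $1/\xi$.

| $n_0R_*^3$ | $R/a_b$ | $X$ | GPe | One loop | Two loops |
|---|---|---|---|---|---|
| $10^{-9}$ | 0 | 5.29 | 0 | 5.61 | 5.84 |
| $10^{-9}$ | 1 | 6.37 | 3.22 | 5.96 | 6.13 |
| $10^{-9}$ | 10 | 15.75 | 6.93 | 8.07 | 8.10 |
| $10^{-9}$ | 100 | 106.6 | 14.93 | 15.25 | 15.26 |
| $10^{-12}$ | 0 | 8.42 | 0 | 6.54 | 6.65 |
| $10^{-12}$ | 1 | 9.47 | 3.22 | 6.81 | 6.89 |
| $10^{-12}$ | 10 | 18.76 | 6.93 | 8.55 | 8.58 |
| $10^{-12}$ | 100 | 109.5 | 14.93 | 15.39 | 15.39 |

We can now compare with the earlier criteria for the validity of the GPe. Equation (10) requires $a_b\ln(\ell/r_c)\ll R$. This is stronger than the condition $(n_0a_b^3)^{1/4}\ll R/a_b$ of Refs. [5–7], and stronger by a logarithm than that of Ref. [8]. A logarithmic density dependence does appear, as found in Ref. [8], but it enters under the cube root.

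Two features of the result bear on the agreement between the GPe and DMC reported in Ref. [7].

First, the small value of $\zeta$ delays the growth of the logarithm. By Eq. (11), $X$ reaches 3 only at $n_0a_3^3\approx2\times10^{-7}$. If all microscopic lengths are comparable, $X$ is of order one at higher densities, as is $R/a_b$. Our expansion is not controlled there, and it does not contradict that agreement.

Second, at lower densities a simulation box is typically smaller than $\xi$. The finite-size shift (23) then has the opposite sign to the quantum correction and decays only as $N_b^{-1/3}$. For $N_b=100$ and $X=5$ its leading term is about 24%. A numerical test of Eq. (9) should take this shift into account.

## V. Conclusions

We have extended the low-density energy of the heavy unitary Bose polaron by two orders in quantum fluctuations. The ratio $R/a_b$ of the GP solution is replaced by a running quantity $X$, fixed by the density and by one three-body length. The one-loop constant is known in closed form across the resonance, and the two-loop term at unitarity is $1.15/X^2$. The same formula covers the regime where the GPe is accurate and the regime where one boson blocks the impurity.

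Two things remain to be done. We have not evaluated $a_3$ for the Pöschl-Teller and Gaussian potentials of Ref. [7], or for the hard spheres of Ref. [8]. This requires only a calculation with two bosons and would allow a direct comparison with DMC. The region $X\sim1$, which includes many experiments with $a_b\sim r_c$, has no small parameter and still calls for numerical methods.

## Appendix A: The three-body scattering length

The low-energy scattering states of Sec. II A imply that the kernel of $e^{-\tau(-\Delta+U)}$ behaves at long times as $w({\bf x})w({\bf y})/\sqrt{\pi\tau}+O(\tau^{-3/2})$. This is the standard threshold behavior at a zero-energy resonance [18]. The Green's function of two noninteracting bosons at energy $-\mathcal E\to0$ is the Laplace transform of a product of two such kernels:
$$
\mathcal G=\frac1\pi\ln\frac1{\mathcal Er_c^2}\,|ww\rangle\langle ww|+\mathcal G_{\rm reg}+o(1).
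$$

Let $T=V_{bb}-V_{bb}\mathcal GT$, and define $T_{\rm reg}$ in the same way with $\mathcal G_{\rm reg}$. Their matrix elements in the state $|ww\rangle$ converge at large distances because $w^4\propto r^{-4}$. The singular part of $\mathcal G$ has rank one and can be summed exactly:
$$
\frac1{\langle ww|T|ww\rangle}=\frac1{\langle ww|T_{\rm reg}|ww\rangle}+\frac1\pi\ln\frac1{\mathcal Er_c^2}.\tag{A1}
$$
This is Eq. (6), and it expresses $a_3$ through the microscopic potentials. For $a_b\ll r_c\sim R$, expanding in $a_b$ gives $\langle ww|T_{\rm reg}|ww\rangle=(2a_b/R)[1+O(a_b/r_c)]$, from which Eq. (10) follows.

Outside the range of the potentials, write the two-boson wave function as $\varphi(r_1,r_2)/(4\pi r_1r_2)$. At unitarity $\varphi$ obeys the free equation in the quadrant $r_1,r_2>0$, with Neumann conditions on the edges and a source at the corner. With $\varrho=\sqrt{r_1^2+r_2^2}$ and $\mathcal E\to0$,
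$$
\varphi=1-\frac{2g}\pi K_0(\sqrt{\mathcal E}\,\varrho)\simeq\frac{2g}\pi\ln\frac\varrho{a_3},
$$
as stated in Sec. II B.

## Appendix B: The two-loop integral

### 1. Bogoliubov modes

Set $\kappa=1$ and $\beta=2$. In the radial coordinate, $H_2$ describes free particles on a half-line with the boundary conditions $u'=2u+v$ and $v'=2v+u$ at $r=0$. The mode of energy $k^2$ has particle component $u=\sqrt{2/\pi}\sin(kr+\delta_k)$ and hole component $v=v_ke^{-kr}$.

The boundary conditions give $u_k\equiv u(0)=-(k+2)v_k$ and $k\cot\delta_k=(2k+3)/(k+2)$. Hence $B=\int dk\,(u_k\alpha_k+v_k\alpha_k^\dagger)$, with
$$
v_k^2=\frac2\pi\frac{k^2}{P(k)},\qquad P(k)=k^4+4k^3+8k^2+12k+9 .
$$
The integral $\int dk\,v_k^2$ equals $C$, which checks Eq. (17).

The part of the cubic vertex that creates three quasiparticles is $(gd/6)\int d^3k\,\mathcal A\,\alpha_{k_1}^\dagger\alpha_{k_2}^\dagger\alpha_{k_3}^\dagger$, where
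$$
\mathcal A=\sum_{\rm perm}(u_1u_2v_3+u_1v_2v_3)=2v_1v_2v_3\,(6+3e_1+e_2).
$$
Here $e_1=k_1+k_2+k_3$, $e_2=k_1k_2+k_2k_3+k_3k_1$, and all $k_i>0$. The second-order energy is $-(g^2d^2/6)\int d^3k\,\mathcal A^2/(k_1^2+k_2^2+k_3^2)$. Writing the denominator as an integral over $\tau$ gives
$$
W(\tau)=\frac8{3\pi^3}\int d^3k\,(6+3e_1+e_2)^2\prod_{i=1}^3\frac{k_i^2e^{-k_i^2\tau}}{P(k_i)}.\tag{B1}
$$
In terms of $I_j(\tau)=\int_0^\infty dk\,k^je^{-k^2\tau}/P(k)$, this is
$$
W=\frac8{\pi^3}\big(I_4^2I_2+2I_4I_3^2+9I_4I_2^2+12I_2I_3I_4+6I_3^3+30I_2I_3^2+36I_2^2I_3+12I_2^3\big).\tag{B2}
$$
At small $\tau$, $I_4\simeq\sqrt{\pi/4\tau}$ and $I_2\to\pi C/2$, so $W\simeq C/\pi\tau$.

### 2. Evaluation

Let $k^4/P=\sum_np_nk^{-n}$ at large $k$, with $p_n=0$ for $n<0$. Let $M_j$ be the finite part of $\int_0^\infty dk\,k^j/P$, with powers and the logarithm of the upper cutoff dropped. Partial fractions give
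$$
M_0=\frac{\pi C}6,\quad M_1=\frac\pi{12}-\frac{\pi C}3,\quad M_2=\frac{\pi C}2,\quad M_3=-\pi C-\frac{\ln3}2-\sqrt2\,\theta_0 .
$$
The other $M_j$ follow from $M_{j+4}+4M_{j+3}+8M_{j+2}+12M_{j+1}+9M_j=0$. A Mellin transform yields the convergent series
$$
I_j=\frac12\sum_{j-n\ \rm even}p_n\,\Gamma\Big(\frac{j-3-n}2\Big)\tau^{(n+3-j)/2}+\sum_{l\ge0}\frac{(-\tau)^l}{l!}\Big[M_{j+2l}+\frac{p_{j+2l-3}}2\big(\psi(l+1)-\ln\tau\big)\Big],
$$
where $\Gamma$ and $\psi$ here denote the gamma and digamma functions.

The integrand of Eq. (18) is smooth in $\ln\tau$, so the trapezoidal rule at $\tau_n=4^{-n}$ converges quickly enough for a hand calculation. The values for $n\ge1$ follow from the series, and that for $n=0$ from the integrals $I_j$ directly.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $10^5\,\tau W$ | 5 | 103 | 757 | 2540 | 4954 | 6846 | 7700 | 7726 | 7336 | 6840 | 6393 | 6048 | 5804 |

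The terms with $n<0$ are below $10^{-5}$. For $n\ge13$ we use
$$
\tau W-\frac C\pi\simeq\frac8{\pi^3}\sqrt{\pi\tau}\,(y^2+0.530y-1.513),\qquad y=M_3-\frac{\gamma_E+\ln\tau}2,
$$
which sums to $0.00660$. Integrating the subtracted term of Eq. (18) analytically, we obtain
$$
J\simeq\ln4\Big[\sum_{n\le0}\tau_nW(\tau_n)+\sum_{n\ge1}\Big(\tau_nW(\tau_n)-\frac C\pi\Big)\Big]-\frac C\pi(\ln2-\gamma_E)=-0.0169 .
$$
Doubling the step changes this by about $10^{-4}$, which does not affect the quoted digits of $c_2$.

### 3. Check of the diagrams

The combinatorial factors can be tested by replacing the continuum in Eq. (4) with a single level of unit energy. The spectrum at $h=0$ is then $N+g_0N(N-1)/2$. Perturbation theory in $h$ gives the exact coefficient of $d^6$ in the effective potential:
$$
\frac{g_0^3}{2(1+g_0)(1+g_0/2)^2}=\frac{g_0^3}2-g_0^4+\dots
$$
In the loop expansion, the zero-point energy contributes $g_0^3/2$. The quartic and cubic diagrams contribute $-g_0^4/2$ each, so the two calculations agree.
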